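\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\Ya}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Backward Smoothing Diffusions without Filtering Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson, Bishop, Del Moral and Palmier showed that the smoothing distributions of a partially observed diffusion are transported by a backward diffusion whose drift is built from the filtering density. We give a short proof of this theorem under the same hypotheses. Instead of conditioning on future observations, we take their Fourier transform. This replaces the random backward likelihood by a deterministic function bounded by one, and the backward generator then comes from It\^o's product rule and one integration by parts. The proof uses no likelihood ratio of the observations, no stochastic partial differential equation and no two-sided stochastic calculus. It also gives the conditional law of the whole signal path, and uniqueness in law for the backward equation.
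\end{abstract}

\medskip\noindent{\small\textbf{Keywords}: Nonlinear smoothing; time reversal of diffusions; martingale problems; characteristic functionals; Rauch-Tung-Striebel smoother.}

\medskip\noindent{\small\textbf{Mathematics Subject Classification}: 60G35; 60J60; 62M20; 93E14.}

\section{Introduction}

We study a signal $X_t\in\RR^m$ and an observation $Y_t\in\RR^n$ governed by the It\^o equations
\begin{equation}\label{model}
\left\{
\begin{array}{rcl}
dX_t&=&a_t(X_t)\,dt+\sigma_t(X_t)\,dW_t\\
dY_t&=&b_t(X_t)\,dt+\varsigma_t\,dV_t,\qquad Y_0=0.
\end{array}
\right.
\end{equation}
The Brownian motions $W,V$ and the initial state $X_0$ are independent, and $X_0$ has moments of all orders. With a prime denoting transposition, put $\alpha_t=\sigma_t\sigma_t'$ and $\beta_t=\varsigma_t\varsigma_t'$.

Our standing assumptions are those of \cite{abdp}. The functions $a,b,\sigma$ are smooth in $(t,x)$, and each of their space derivatives of order at least one is bounded on bounded time intervals. The deterministic matrix $\beta_t$ is locally integrable, so that $Y$ is defined, and $\beta_t\geq\epsilon I$ for some $\epsilon>0$. The sensor function $b$ may be unbounded, and $\alpha$ may be degenerate.

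Let $\Ya_t=\sigma(Y_r,\,r\leq t)$. The filter $\pi_t$ is the law of $X_t$ given $\Ya_t$. As in \cite{abdp}, we work with its usual version, which has weakly continuous paths \cite[Chapter 3]{bc}. For $s\leq t$, the smoother $\pi_{t,s}$ is the law of $X_s$ given $\Ya_t$.

Evolution equations for $\pi_{t,s}$ go back to \cite{rts} for linear models and to \cite{leondes,anderson72,ar,pardoux82} for nonlinear ones. Anderson, Bishop, Del Moral and Palmier \cite[Theorem 2.1]{abdp} showed that these measures are transported by a diffusion running backward in time. Their proof begins with the Kallianpur-Striebel formula and derives forward and backward equations for the filtering semigroups. It combines these equations through a backward It\^o-Ventzell formula, and ends by differentiating the semigroup of the backward diffusion. Later work on continuous-time smoothing includes \cite{els}, which describes the conditioned signal forward in time, and \cite{kurisaki}, which treats linear Gaussian models. We know of no later proof of the theorem of \cite{abdp}.

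The heavy tools in \cite{abdp} are needed because the filter depends on past observations while the backward likelihood depends on future ones, so that their product is adapted to neither direction of time. We avoid this product by testing against complex exponentials of the observation. The future then enters only through a deterministic function, and every process in the calculation is adapted to the forward filtration. The calculation is the display (\ref{key}) below.

The ingredients are classical. Pairing an increment of the signal with a solution of a backward Kolmogorov equation, and then integrating by parts, is the method of Haussmann and Pardoux \cite{hp} for reversing an unobserved diffusion; see also \cite{anderson82,mns,ccgl}. Exponentials of the observation are a standard test class in filtering, used notably to prove uniqueness for the Zakai equation \cite{bensoussan,bc}. Uniqueness in law by removal of a drift is explained in \cite[Section 6.4]{sv}. Time reversal was applied to smoothing by Anderson and Rhodes \cite{ar} and by Pardoux \cite{pardoux85}. We have not been able to consult the latter paper, and we claim no priority for the path-space form of the result. Our contribution is the short proof obtained by combining these ideas.

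Section~\ref{sec-main} states the theorem and some corollaries. Section~\ref{sec-fourier} introduces the test variables, and Section~\ref{sec-proof} proves the theorem.

\subsection{Notation and two classical facts}

We write $\mu(f)=\int f\,d\mu$, and $\mu\Ka=\int\mu(dz)\,\Ka(z,\cdot)$ for a kernel $\Ka$. The filtration generated by $(X_0,W,V)$ is $(\Fa_t)$, and both $\Fa_t$ and $\Ya_t$ are completed. We denote by $X_{r,w}(x)$ the signal at time $w$ started from $x$ at time $r$. We set
$$
L_tf=a_t'\nabla f+\tfrac12\tr(\alpha_t\nabla^2f),\qquad
\dv_{\alpha_t}(g)^j=\sum_{1\leq l\leq m}\partial_{x_l}\big(\alpha_t^{l,j}g\big).
$$
Besides It\^o's formula, Girsanov's theorem and the basic theory of equations with locally Lipschitz coefficients, we use the following two facts.

\begin{itemize}
\item[(A)] \emph{Kolmogorov's regularity theorem} \cite[Chapter 5, Theorems 5.5 and 6.1]{friedman}. Suppose that the coefficients of an It\^o equation are continuous on $[0,t]\times\RR^d$, with bounded continuous space derivatives of orders one and two. Let $\xi_{r,t}(z)$ be its solution started from $z$ at time $r$, and let $G\in C_b^2(\RR^d)$. Then $(r,z)\mapsto\EE[G(\xi_{r,t}(z))]$ is $C^{1,2}$ on $[0,t)\times\RR^d$.

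\item[(B)] \emph{Martingale problems and weak solutions} \cite[Section 5.4, Propositions 4.6 and 4.11]{ks}. Consider an It\^o equation with locally bounded Borel coefficients on $[0,T)\times\RR^m$ and generator $A_r$. A continuous process $\xi$ solves it, on an extension of the probability space, if and only if $f(\xi_r)-\int_0^rA_wf(\xi_w)\,dw$ is a martingale in the filtration of $\xi$ for every $f\in C_c^\infty(\RR^m)$.
\end{itemize}

\section{Main Result}\label{sec-main}

We make the same assumption on the filter as \cite{abdp}.

\begin{itemize}
\item[(H)] Almost surely, $\pi_r$ has a positive density $p_r$ for every $r>0$, and $p_r(x)$ and $\nabla p_r(x)$ are bounded on $[s,t]\times\RR^m$ whenever $0<s\leq t$.
\end{itemize}
The bounds may depend on the observation. Define
\begin{equation}\label{generator}
\widehat a_r=p_r^{-1}\dv_{\alpha_r}(p_r)-a_r,\qquad
\La_rf=\widehat a_r'\,\nabla f+\tfrac12\tr(\alpha_r\nabla^2f).
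\end{equation}
The backward smoothing diffusion started from $x$ at time $u$ is given by
\begin{equation}\label{backward}
\Xa_{u,s}(x)=x+\int_s^u\widehat a_r(\Xa_{u,r}(x))\,dr+\int_s^u\sigma_r(\Xa_{u,r}(x))\,d\Wa_r,
\end{equation}
where $\Wa$ is a Brownian motion independent of $Y$ and the last term is a backward It\^o integral. In other words, once the observation path is fixed, $\xi_r=\Xa_{u,u-r}(x)$ solves the ordinary It\^o equation
\begin{equation}\label{reversed}
d\xi_r=\widehat a_{u-r}(\xi_r)\,dr+\sigma_{u-r}(\xi_r)\,dB_r,\qquad \xi_0=x,
\end{equation}
with $B_r=\Wa_u-\Wa_{u-r}$. By a \emph{solution} we mean a weak solution of (\ref{reversed}) on $[0,u)$ with a continuous extension to $[0,u]$. This convention allows $\pi_0$ to have no density. We write $\Ka_{u,s}(x,\cdot)$ for the law of $\Xa_{u,s}(x)$.

\begin{theo}\label{main}
Assume {\rm (H)} and fix $t>0$. For almost every observation path, the following statements hold for all $0\leq s\leq u\leq t$.
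\begin{itemize}
\item[\rm (i)] Equation (\ref{backward}) has at most one solution in law for every $x$, and it has a solution for $\pi_{t,u}$-almost every $x$.
\item[\rm (ii)] For $\pi_{t,u}$-almost every $x$, the law of $(X_r)_{r\leq u}$ given $\Ya_t$ and $X_u=x$ is the law of $(\Xa_{u,r}(x))_{r\leq u}$. In particular,
\begin{equation}\label{transport}
\pi_{t,s}=\pi_{t,u}\,\Ka_{u,s}.
\end{equation}
\end{itemize}
\end{theo}

The proof is in Section~\ref{sec-final}. In \cite{abdp} a flow solving (\ref{backward}) is taken as given. By (i), the Markov semigroup of any such flow is $\Ka_{u,s}$, so (\ref{transport}) is exactly Theorem 2.1 of that paper. We do not need to assume that a flow exists, because the reversed signal supplies a solution from almost every starting point. We do not construct strong solutions, or solutions from the remaining null set of points; neither enters (\ref{transport}).

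\subsection{Corollaries}

Taking $u=t$, we see that $\Xa_{t,s}$ has law $\pi_{t,s}$ when it is started from $\pi_t$. It\^o's formula then gives the smoothing equation of \cite{leondes,anderson72}.

\begin{cor}
Almost surely, for all $0<s\leq t$ and $f\in C_c^\infty(\RR^m)$,
$$
\pi_{t,s}(f)=\pi_t(f)+\int_s^t\pi_{t,r}(\La_rf)\,dr.
$$
\end{cor}

When $b=0$, the observation is independent of the signal, and (ii) is the time reversal formula of \cite{anderson82,hp}.

Now let $a_s(x)=A_sx$, let $b_s$ be linear, let $\sigma_s$ not depend on $x$, and let $X_0$ be Gaussian. Then $\pi_s$ is Gaussian, with mean $\widehat X_s$ and covariance $R_s$, and (H) holds if $R_s$ is invertible for $s>0$. In this case $\widehat a_s(x)=-A_sx-\alpha_sR_s^{-1}(x-\widehat X_s)$. Equation (\ref{backward}) is therefore linear, and its first two moments give the following equations.

\begin{cor}[Rauch-Tung-Striebel \cite{rts}]
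In this linear model, the mean $\widehat X_{t,s}$ and the covariance $R_{t,s}$ of $\pi_{t,s}$ satisfy, for $0<s\leq t$,
$$
\left\{
\begin{array}{rcl}
\partial_s\widehat X_{t,s}&=&A_s\widehat X_{t,s}+\alpha_sR_s^{-1}(\widehat X_{t,s}-\widehat X_s)\\[2pt]
\partial_sR_{t,s}&=&(A_s+\alpha_sR_s^{-1})R_{t,s}+R_{t,s}(A_s+\alpha_sR_s^{-1})'-\alpha_s.
\end{array}
\right.
$$
\end{cor}

\subsection{Comments on the regularity conditions}\label{sec-reg}

Sufficient conditions for (H) are discussed in \cite[Section 2.2]{abdp}. We need one simple consequence of it. If $\varrho_\delta$ is a smooth probability density supported in the ball of radius $\delta$, then
$$
\big|p_r(x)-\pi_r(\varrho_\delta(x-\cdot))\big|\leq\delta\,\sup_z|\nabla p_r(z)|.
$$
The mollified density is $\Ya_r$-measurable and continuous in $(r,x)$. Hence $p$ is adapted and continuous on $(0,\infty)\times\RR^m$. Its gradient, a limit of difference quotients, is progressively measurable. Since $p$ is positive and continuous, we also obtain that, almost surely,
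\begin{equation}\label{locbdd}
\nabla\log p\ \mbox{ and }\ \widehat a\ \mbox{ are locally bounded on }(0,\infty)\times\RR^m.
\end{equation}

No second derivative of $p$ and no moment of the bounds in (H) will be used. The condition $\beta_t\geq\epsilon I$ serves only to provide the continuous version of the filter.

\section{Fourier test variables}\label{sec-fourier}

Fix $0<u<t$. At time $u$, the information available to the reversed signal is
$$
\Ga_u=\Ya_t\vee\sigma(X_r,\ u\leq r\leq t).
$$
We probe this sigma-field with the variables
\begin{equation}\label{F}
F=\exp\left(i\int_0^t\phi_r'\,dY_r+i\int_0^t\psi_r'X_r\,dr\right),
\end{equation}
where $\phi:[0,t]\to\RR^n$ and $\psi:[0,t]\to\RR^m$ are deterministic and continuous, and $\psi=0$ on $[0,u]$.

\begin{lem}\label{total}
If $M$ is integrable and $\EE[FM]=0$ for every such $F$, then $\EE[M\,|\,\Ga_u]=0$.
\end{lem}

\begin{proof}
A step function is an almost everywhere limit of uniformly bounded continuous functions, and the integrals in (\ref{F}) converge in probability along such approximations. So $\EE[FM]=0$ also holds for step functions $\phi,\psi$, with $\psi=0$ on $[0,u]$. By uniqueness of Fourier transforms, $M$ is orthogonal to every bounded measurable function of finitely many of the variables $Y_r$, $r\leq t$, and $\int_u^rX_w\,dw$, $u\leq r\leq t$. These variables generate $\Ga_u$, since $X$ is continuous.
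\end{proof}

Given $F$, put $c_w(x)=\phi_w'b_w(x)+\psi_w'x$ and
$$
e_r=\exp\left(i\int_0^r\phi_w'\,dY_w-\frac12\int_r^t\phi_w'\beta_w\phi_w\,dw\right),\qquad
v_r(x)=\EE\left[\exp\left(i\int_r^tc_w(X_{r,w}(x))\,dw\right)\right].
$$
Both have modulus at most one. What matters is that $e_r$ is $\Ya_r$-measurable and $v_r$ is deterministic.

\begin{lem}\label{mart}
The function $v$ is $C^{1,2}$ on $[0,u]\times\RR^m$, and
$$
N_r:=e_r\,v_r(X_r)=\EE[F\,|\,\Fa_r]\qquad\mbox{for } r\leq u.
$$
\end{lem}

\begin{proof}
For the regularity, apply (A) to the diffusion $\big(X,\int c_w(X_w)\,dw\big)$ and the function $G(x,y)=e^{iy}$. For $r\leq u$, the observation equation gives
$$
F=\exp\left(i\int_0^r\phi_w'\,dY_w\right)\exp\left(i\int_r^tc_w(X_w)\,dw\right)\exp\left(i\int_r^t\phi_w'\varsigma_w\,dV_w\right).
$$
The first factor is $\Fa_r$-measurable. The second depends only on $X_r$ and the increments of $W$ after time $r$, so its conditional mean is $v_r(X_r)$. The third is independent of $\Fa_r$ and $W$, and has mean $\exp(-\frac12\int_r^t\phi_w'\beta_w\phi_w\,dw)$.
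\end{proof}

\section{Backward martingales and proof of the main result}\label{sec-proof}

Let $\PP^Y$ be a regular conditional law of the path $(X_r)_{r\leq t}$ given $\Ya_t$, with expectation $\EE^Y$. Its marginals are the measures $\pi_{t,s}$. For $f\in C_c^\infty(\RR^m)$ and $0<s\leq u\leq t$, set
$$
M_{s,u}(f)=f(X_s)-f(X_u)-\int_s^u\La_rf(X_r)\,dr.
$$
By (\ref{locbdd}), this is a bounded function of the signal path once the observation is fixed. The next lemma is the heart of the proof.

\begin{lem}\label{keylem}
Let $0<s<u<t$, let $f\in C_c^\infty(\RR^m)$, and let $H$ be a bounded measurable function of $(X_r)_{u\leq r\leq t}$. Then $\EE^Y[H\,M_{s,u}(f)]=0$ almost surely.
\end{lem}

\begin{proof}
Take $F,e,v,N$ as in Section~\ref{sec-fourier}. The process $N$ is a bounded continuous martingale on $[0,u]$. Since $e$ has no bracket with $W$, It\^o's formula gives
$$
d\langle N,f(X)\rangle_r=e_r\,(\nabla v_r'\,\alpha_r\nabla f)(X_r)\,dr.
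$$
By the product rule,
\begin{equation}\label{product}
N_rf(X_r)-\int_0^re_w\big(v_wL_wf+\nabla v_w'\,\alpha_w\nabla f\big)(X_w)\,dw,\qquad r\leq u,
\end{equation}
is a local martingale. It is bounded, because $f$ has compact support, and so it is a martingale.

Next, $p_r$ is Lipschitz, so we may integrate by parts in $x$:
$$
\int p_r\,\nabla v_r'\,\alpha_r\nabla f\,dx
=-\int v_r\Big(\dv_{\alpha_r}(p_r)'\,\nabla f+p_r\tr(\alpha_r\nabla^2f)\Big)\,dx.
$$
In view of (\ref{generator}), this says that
\begin{equation}\label{ibp}
\pi_r\big(v_rL_rf+\nabla v_r'\,\alpha_r\nabla f\big)=-\pi_r\big(v_r\La_rf\big).
\end{equation}

The bounds in (H) need not be integrable, so we stop at the $(\Ya_r)$-stopping time
$$
\tau=\tau_k=u\wedge\inf\Big\{r\geq s:\ \int_s^r\pi_w(|\La_wf|)\,dw\geq k\Big\}.
$$
Conditioning on $\Ya_r$ gives $\EE\int_s^\tau|\La_rf(X_r)|\,dr\leq k$, which justifies Fubini's theorem below. We have
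\begin{equation}\label{key}
\begin{aligned}
\EE\big[F\,(f(X_\tau)-f(X_s))\big]
&=\EE\big[N_\tau f(X_\tau)-N_sf(X_s)\big]\\
&=\EE\int_s^\tau e_r\big(v_rL_rf+\nabla v_r'\,\alpha_r\nabla f\big)(X_r)\,dr\\
&=-\,\EE\int_s^\tau e_r\,v_r(X_r)\,\La_rf(X_r)\,dr\\
&=-\,\EE\Big[F\int_s^\tau\La_rf(X_r)\,dr\Big].
\end{aligned}
\end{equation}
The first and last equalities follow from Lemma~\ref{mart}. The second is optional stopping in (\ref{product}). For the third, condition on $\Ya_r$ at each time $r$, note that $e_r1_{\{r<\tau\}}$ is $\Ya_r$-measurable, and apply (\ref{ibp}).

Thus $\EE[F\,M_{s,\tau}(f)]=0$ for all $F$, and Lemma~\ref{total} gives $\EE[M_{s,\tau}(f)\,|\,\Ga_u]=0$. Multiply by $H1_{\{\tau_k=u\}}$, which is $\Ga_u$-measurable, and condition on $\Ya_t$. This proves the claim on the $\Ya_t$-measurable event $\{\tau_k=u\}$. By (\ref{locbdd}), almost surely $\tau_k=u$ for all large $k$.
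\end{proof}

It remains to check that the generator $\La$ determines the law. The drift $\widehat a$ need not be locally Lipschitz, but its irregular part lies in the range of $\sigma$.

\begin{lem}\label{unique}
Fix an observation path satisfying (\ref{locbdd}), a point $x$, and times $0<T<u$. Any two weak solutions of (\ref{reversed}) on $[0,T]$ have the same law.
\end{lem}

\begin{proof}
Write $\widehat a_{u-r}=h_r+\sigma_{u-r}\theta_r$, where
$$
h_r=\dv_{\alpha_{u-r}}(1)-a_{u-r},\qquad \theta_r=\sigma_{u-r}'\nabla\log p_{u-r}.
$$
The functions $h$ and $\sigma$ are locally Lipschitz with linear growth, and $\theta$ is locally bounded on $[0,T]\times\RR^m$.

Let $(\xi,B)$ be a solution, let $k>|x|$, and put $\rho=T\wedge\inf\{r:|\xi_r|\geq k\}$. By Girsanov's theorem, $\widetilde B_r=B_r+\int_0^{r\wedge\rho}\theta_w(\xi_w)\,dw$ is a Brownian motion under an equivalent probability $\widetilde\PP$ with
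$$
\frac{d\PP}{d\widetilde\PP}=D_\rho(\xi),\qquad
D_r(\xi):=\exp\left(\int_0^r\theta_w(\xi_w)'\,d\widetilde B_w-\frac12\int_0^r|\theta_w(\xi_w)|^2\,dw\right).
$$
Up to time $\rho$, the process $\xi$ coincides with the unique strong solution $\zeta$ of
$$
d\zeta_r=h_r(\zeta_r)\,dr+\sigma_{u-r}(\zeta_r)\,d\widetilde B_r,\qquad\zeta_0=x.
$$
For every bounded measurable path functional $\Phi$, it follows that
$$
\EE\big[\Phi(\xi)\,1_{\{\sup_{r\leq T}|\xi_r|<k\}}\big]
=\widetilde\EE\big[\Phi(\zeta)\,D_T(\zeta)\,1_{\{\sup_{r\leq T}|\zeta_r|<k\}}\big].
$$
The right side depends only on the law of $(\zeta,\widetilde B)$, which is the same for every solution. Let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec-final}

The case $u=0$ is trivial. For $u>0$, uniqueness in (i) follows from Lemma~\ref{unique}, by letting $T\uparrow u$ and using the continuity of the paths.

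Consider the identities
\begin{equation}\label{mp}
\EE^Y[H\,M_{s,r}(f)]=0,
\end{equation}
for $0<s\leq r\leq t$, $f\in C_c^\infty(\RR^m)$ and $H$ a bounded measurable function of $(X_w)_{r\leq w\leq t}$. Countably many of them imply the rest. Indeed, take $s<r<t$ rational, take $f$ in a countable set that is $C^2$-dense among the test functions supported in each ball of integer radius, and let $H$ run over the indicators of a countable generating algebra. The general case follows from (\ref{locbdd}) by the monotone class and dominated convergence theorems, approaching $r$ from below. By Lemma~\ref{keylem}, all the identities (\ref{mp}) therefore hold outside a single null set of observation paths.

Fix a path outside this set, and fix $u\in(0,t]$. For $r\leq u$, we may multiply $H$ in (\ref{mp}) by any bounded measurable function of $X_u$. The same countable reduction then shows that, for $\pi_{t,u}$-almost every $x$, the identities (\ref{mp}) with $t$ replaced by $u$ hold under $\PP^Y(\,\cdot\,|\,X_u=x)$. They say that $\xi_r=X_{u-r}$ solves the martingale problem of (\ref{reversed}) on $[0,u)$. By (B), $\xi$ is a weak solution, and it is continuous on $[0,u]$ because the signal is continuous. This proves existence in (i) and, by uniqueness, the first assertion of (ii).

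In particular, for every $s\in[0,u]$, the kernel $\Ka_{u,s}$ is a version of the conditional law of $X_s$ given $X_u$ under $\PP^Y$. Integrating against $\pi_{t,u}$ gives (\ref{transport}).\qed

\end{document}
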